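\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\VR}{\mathrm{VR}}
\newcommand{\bary}{\operatorname{bar}}

\title[Rips complexes of Coxeter groups and buildings]{Shi varieties and the Rips complexes of Coxeter groups and buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(W,S)$ be a Coxeter system of finite rank. We prove that the Rips complexes of $W$, for the word metric defined by $S$, are contractible at all large scales, and that the same holds for every building of type $(W,S)$. The main tool is an extension of Chapelier-Laget's Shi variety from affine Weyl groups to arbitrary Coxeter groups. It shows that the word metric of $W$ is convex up to an additive constant. Our contractibility criterion also applies to every word metric on a finitely generated virtually abelian group.
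\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A group with a finite generating set acts properly and cocompactly on each of its Rips complexes, also called Vietoris--Rips complexes. Rips proved that for a hyperbolic group these complexes are contractible at all large scales (see \cite[III.$\Gamma$.3]{BH}). This is the source of the finiteness properties of hyperbolic groups.

It is a long-standing problem to decide which other groups behave in this way. Even for $\mathbb{Z}^n$ with its standard generators the question, usually attributed to Rips, was answered only recently, by Virk \cite{Virk}. The difficulty is that contractibility at a fixed scale depends on the exact shape of the balls, which a quasi-isometry destroys.

Coxeter groups are a natural test for this problem. They have a preferred word metric and they mix flat and hyperbolic behaviour. The affine ones were recently studied by Decker and Zaremsky \cite{DZ}. To our knowledge the general case was open. We settle it, for buildings as well as for groups. The following theorem is proved in Section \ref{applications}.

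\begin{theorem}\label{main}
Let $(W,S)$ be a Coxeter system with $S$ finite. There exists $r_0=r_0(W,S)$ such that $\VR_r(W)$ is contractible for all $r\geq r_0$.

More generally, let $\mathcal{B}$ be any building of type $(W,S)$ and let $r\geq r_0$. Then $\VR_r(\mathcal{B})$ is contractible, and so is the fixed point set in $\VR_r(\mathcal{B})$ of every finite group of type-preserving automorphisms of $\mathcal{B}$.
\end{theorem}

\subsection{Notation and setting}
Let $(Y,d)$ be a metric space and $r\geq 0$. The \emph{Rips complex} $\VR_r(Y)$ is the simplicial complex whose simplices are the nonempty finite subsets of $Y$ of diameter at most $r$. We give it the weak topology and view its points as finitely supported probability measures on $Y$.

The group $W$ carries the metric $d(x,y)=\ell(x^{-1}y)$. A building is identified with its set of chambers, equipped with the gallery distance. It need not be thick or locally finite. In particular $W$ itself is a building.

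\subsection{Connection with earlier work}
Zaremsky gave Morse-theoretic criteria for the contractibility of Rips complexes in \cite{Z1}, and a second proof of Virk's theorem, with a better bound, in \cite{Z2}. Both proofs for $\mathbb{Z}^n$ use an inequality of Jung type: a set of large diameter $r$ lies in a ball of radius definitely smaller than $r$. We follow the same principle. The closest work to ours is \cite{DZ}, which already uses Shi vectors and the fundamental parallelepiped. We claim no novelty for affine or hyperbolic Coxeter groups.

Several good geometric models of a general Coxeter group are known, but they do not answer the question. The Davis complex, and the recent cubical and injective models of Cashen, Chu and Tao \cite{CCT}, describe $W$ up to quasi-isometry. The CAT(0) cube complex of Niblo and Reeves \cite{NR} contains $W$ isometrically. However, it has points arbitrarily far from $W$ exactly when $W$ has an irreducible affine parabolic subgroup of rank at least $3$ (see \cite{CM, Cap}).

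\subsection{The role of the Shi variety}
Shi \cite{Shi} encoded the elements of an affine Weyl group by vectors of integers. Chapelier-Laget \cite{CL} showed that these vectors are the integral points of a finite union of parallel affine subspaces, the \emph{Shi variety}. Thus, up to a bounded error, the group is cut out by \emph{linear} equations, and linear equations survive averaging.

We impose these equations, up to a bounded error, for all the affine parabolic subgroups of an arbitrary Coxeter group at once. They single out a part of the Niblo--Reeves complex that stays close to $W$ and in which averages can still be taken. This gives our second result.

\begin{theorem}\label{barycentre}
There exists $R=R(W,S)$ with the following property. For all $x_1,\dots,x_p\in W$ and all $t_1,\dots,t_p\geq0$ of sum $1$, there exists $b\in W$ such that
$$
d(b,z)\leq \sum_{i=1}^p t_i\,d(x_i,z)+R\qquad\text{for all } z\in W.
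$$
\end{theorem}

\noindent\textbf{Plan of the article.} Section \ref{roots} recalls the Shi variety and describes how the roots of $W$ are placed relative to its affine parabolic subgroups. We then have two goals.

$\bullet$ The first is to build the thickened Shi variety of $W$ and to prove Theorem \ref{barycentre}. This occupies Section \ref{thick}.

$\bullet$ The second is to deduce contractibility from convexity. In Section \ref{rips} we prove a criterion for general metric spaces (Theorem \ref{criterion}) and apply it to buildings.

\subsection{Some consequences}
\leavevmode

\textbf{-} For $r\geq r_0$ the complex $\VR_r(W)$, barycentrically subdivided, is a cocompact classifying space for the proper actions of $W$. For hyperbolic groups this is a theorem of Meintrup and Schick \cite{MS}.

\textbf{-} Every right-angled Artin group has contractible Rips complexes at large scales for its standard generators. Indeed, its Cayley graph is also that of a right-angled Coxeter group \cite{DJ}.

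\textbf{-} The same holds for any group acting simply transitively on the chambers of a locally finite building, with the chamber graph as Cayley graph. Graph products of finite groups are examples \cite{Davis}.

\textbf{-} Virk's theorem extends to all finitely generated virtually abelian groups and all their finite generating sets (Corollary \ref{abelian}).

\medskip

We do not try to find the best value of $r_0$, and Theorem \ref{main} says nothing about generating sets of $W$ other than $S$.

\section{Roots and Shi coefficients}\label{roots}

\subsection{Roots and half-spaces}
Let $V$ be the real vector space with basis $(\alpha_s)_{s\in S}$ and bilinear form $(\alpha_s,\alpha_t)=-\cos(\pi/m_{st})$, read as $-1$ when $m_{st}=\infty$. Let $\Phi=\Phi^+\sqcup\Phi^-$ be the root system. The \emph{height} of a vector is the sum of its coordinates. For $J\subset S$ we write $V_J$ for the span of the $\alpha_s$ with $s\in J$. Then $\Phi_J=\Phi\cap V_J$ is the root system of $W_J$. We write $J^\perp$ for the set of $s\in S\setminus J$ that commute with all of $J$.

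The \emph{half-space} of a root $\alpha$ is
$$
D_\alpha=\{w\in W\mid w^{-1}\alpha\in\Phi^-\}.
$$
It is nonempty and determines $\alpha$. We have $D_{-\alpha}=W\setminus D_\alpha$ and $wD_\alpha=D_{w\alpha}$. The distance $d(x,y)$ is the number of $\alpha\in\Phi^+$ for which $D_\alpha$ contains exactly one of $x,y$. We use the following standard facts (see \cite{BrH}, \cite[Chapter 4]{BB} and \cite[Sections 2.3 and 3.1]{Cap}).

\begin{itemize}
\item[(R1)] One has $(\alpha,\beta)\geq1$ if and only if $D_\alpha\subset D_\beta$ or $D_\beta\subset D_\alpha$.
\item[(R2)] The support of a root is connected in the Coxeter diagram.
\item[(R3)] The products $(\alpha,\beta)$ of two roots take only finitely many values in the open interval $(-1,1)$. We let $N$ be the number of these values.
\end{itemize}

There are only finitely many positive roots below any given height. Indeed, a non-simple positive root $\beta$ has $(\beta,\alpha_s)>0$ for some $s$. The root $s\beta$ is then positive and its height is smaller by $2(\beta,\alpha_s)$, which is bounded away from $0$ by (R3).

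\begin{definition}
Two roots $\alpha,\beta$ are \emph{in conflict}, written $\alpha\bowtie\beta$, if $D_\alpha\cap D_\beta=\emptyset$ and $\beta\neq-\alpha$.
\end{definition}

By (R1), $\alpha\bowtie\beta$ implies $(\alpha,\beta)\leq-1$. Conversely, if $(\alpha,\beta)\leq -1$ and $\beta\neq-\alpha$, then $\alpha\bowtie\beta$ or $-\alpha\bowtie-\beta$. Two negative roots are never in conflict, since both half-spaces contain $1$.

\subsection{Affine subsets and their Shi varieties}\label{affine}
We call $J\subset S$ \emph{affine} if $(W_J,J)$ is an irreducible affine Coxeter system, type $\widetilde A_1$ included. Equivalently, $J$ is connected and the form on $V_J$ is positive semidefinite and degenerate. The proper subsets of an affine subset generate finite groups.

Let $J$ be affine. There is an irreducible reduced crystallographic root system $\Psi_J$ in a Euclidean space $E_J$ such that $W_J$ is generated by the reflections in the hyperplanes $\langle x,\theta\rangle=k$, for $\theta\in\Psi_J^+$ and $k\in\mathbb{Z}$. Our $\Psi_J$ is the dual of the root system used in \cite{CL}. The \emph{Shi coefficient} $k_J(w,\theta)$ of $w\in W_J$ is the integer $k$ such that $k<\langle x,\theta\rangle<k+1$ on the alcove of $w$. All the Shi coefficients of the identity are zero.

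We need the following part of the description of the Shi variety. The second statement concerns its component through the origin.

\begin{theorem}[\cite{CL}, Theorems 4.1 and 4.3, Lemma 4.1]\label{shi}
Let $\theta_1,\dots,\theta_m$ be the simple roots of $\Psi_J$, and write $\theta=\sum_i c_i(\theta)\theta_i$ for $\theta\in\Psi_J^+$.
\begin{itemize}
\item[1)] For all $w\in W_J$ and $\theta\in\Psi_J^+$ one has
$$
0\leq k_J(w,\theta)-\sum_i c_i(\theta)k_J(w,\theta_i)\leq \sum_i c_i(\theta)-1.
$$
\item[2)] For all $a_1,\dots,a_m\in\mathbb{Z}$ there exists $w\in W_J$ such that $k_J(w,\theta)=\sum_i c_i(\theta)a_i$ for all $\theta\in\Psi_J^+$.
\end{itemize}
\end{theorem}

We fix an integer $h\geq1$ such that $\sum_i c_i(\theta)\leq h$ for all affine $J$ and all $\theta\in\Psi_J^+$.

Identify $V_J$ with the space of affine functions on $E_J$ by sending $\alpha_s$ to the signed distance to the wall of $s$, taken positive on the fundamental alcove. The form becomes the scalar product of the gradients. Its radical is spanned by the constant function $1$, which we denote by $\delta_J$. The coordinates of $\delta_J$ on $J$ are all positive. The roots of $\Phi_J$ are the functions $\pm\beta(\theta,k)$, where
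$$
\beta(\theta,k)=\frac{k-\langle\,\cdot\,,\theta\rangle}{\|\theta\|}=\beta(\theta,0)+\frac{k}{\|\theta\|}\,\delta_J\qquad(\theta\in\Psi_J^+,\ k\in\mathbb{Z}).
$$
The root $\beta(\theta,k)$ is positive exactly when $k\geq1$.

Write $x\in W$ as $x=ux'$ with $u\in W_J$ and $x'$ of minimal length in $W_Jx$, and set $k_J(x,\theta):=k_J(u,\theta)$. Since $x'^{-1}$ preserves the signs of the roots of $\Phi_J$, we have
\begin{equation}\label{membership}
x\in D_{\beta(\theta,k)}\iff k\leq k_J(x,\theta).
\end{equation}
The inequalities of Theorem \ref{shi} 1) now hold for all elements of $W$.

\subsection{Position of a root relative to an affine subset}
For $J$ affine we have $(\alpha_s,\delta_J)\leq0$ for all $s\in S$, with equality exactly when $s\in J\cup J^\perp$. Hence $(\alpha,\delta_J)\leq0$ for all $\alpha\in\Phi^+$. By (R2), every root $\alpha$ satisfies
\begin{equation}\label{orth}
(\alpha,\delta_J)=0\iff\alpha\in\Phi_J\cup\Phi_{J^\perp}.
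\end{equation}

\begin{lemma}\label{external}
Let $J$ be affine, $\theta\in\Psi_J^+$ and $\alpha\in\Phi\setminus\Phi_J$.
\begin{itemize}
\item[1)] If $(\alpha,\delta_J)\geq0$, then $\alpha$ is in conflict with no root of $\Phi_J$.
\item[2)] If $(\alpha,\delta_J)<0$, then for all but at most $N$ integers $k$ the root $\alpha$ is in conflict with one of $\pm\beta(\theta,k)$. Moreover $(\alpha,\delta_J)\leq-2\|\theta\|/(N+1)$.
\end{itemize}
\end{lemma}

\begin{proof}
1) If $(\alpha,\delta_J)=0$, then $\alpha$ is orthogonal to $\Phi_J$ by (\ref{orth}), so there is no conflict. Suppose that $(\alpha,\delta_J)>0$ and that $\alpha\bowtie\beta$ with $\beta=\pm\beta(\theta',k)$. For every integer $j\geq0$ the vector $\beta_j=\beta+j\delta_J/\|\theta'\|$ is a root, and $D_{\beta_j}\subset D_\beta$ by (\ref{membership}). Thus $\alpha\bowtie\beta_j$ and $(\alpha,\beta_j)\leq-1$. This is impossible, since $(\alpha,\beta_j)$ tends to $+\infty$.

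2) The numbers $(\alpha,\beta(\theta,k))$, $k\in\mathbb{Z}$, form an arithmetic progression with nonzero difference $(\alpha,\delta_J)/\|\theta\|$. By (R3) at most $N$ of its terms lie in $(-1,1)$, which gives the last assertion. For any other $k$, one of the roots $\beta=\pm\beta(\theta,k)$ satisfies $(\alpha,\beta)\leq-1$. Point 1) applied to $-\alpha$ excludes $-\alpha\bowtie-\beta$. Hence $\alpha\bowtie\beta$.
\end{proof}

The next lemma is close in spirit to Caprace's results on chains of roots \cite{Cap}. Its proof uses limits of normalized roots, as in \cite{HLR}.

\begin{lemma}\label{finite}
There is a finite set $\Omega\subset\Phi^+$ with the following properties.
\begin{itemize}
\item[1)] If $\beta\in\Phi^+\setminus\Omega$ and $(\beta,\alpha_s)\leq1$ for all $s\in S$, then $\beta\in\Phi_J$ for some affine $J$.
\item[2)] If $J\neq J'$ are affine and $J'\not\subset J^\perp$, then every root of $\Phi_J^+\setminus\Omega$ is in conflict with every root of $\Phi_{J'}^+\setminus\Omega$.
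\end{itemize}
\end{lemma}

\begin{proof}
Both properties persist when $\Omega$ is enlarged, so we treat them separately.

1) Suppose that there are infinitely many distinct positive roots $\beta_n$, lying in no $\Phi_J$ with $J$ affine, such that $(\beta_n,\alpha_s)\leq1$ for all $s$. Their heights $t_n$ tend to infinity. After extraction, $\beta_n/t_n$ converges to a vector $\xi=\sum_s\xi_s\alpha_s$ of height $1$ with $\xi_s\geq0$. In the limit we get $(\xi,\xi)=0$ and $(\xi,\alpha_s)\leq0$ for all $s$. As $(\xi,\xi)=\sum_s\xi_s(\xi,\alpha_s)$, it follows that $(\xi,\alpha_s)=0$ on the support of $\xi$.

Let $J$ be a connected component of this support. The part of $\xi$ supported on $J$ lies in the radical of $V_J$. Consequently, for $x=\sum_{s\in J}x_s\alpha_s$,
$$
(x,x)=-\sum_{\{s,t\}\subset J}(\alpha_s,\alpha_t)\,\xi_s\xi_t\Big(\frac{x_s}{\xi_s}-\frac{x_t}{\xi_t}\Big)^2\geq0 .
$$
So $J$ is affine, and $\xi$ is a combination with positive coefficients of the vectors $\delta_J$ of these components.

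Choose $\varepsilon_n\geq0$ tending to $0$ such that $y_n=\beta_n/t_n-(1-\varepsilon_n)\xi$ has nonnegative coordinates. The height of $y_n$ is $\varepsilon_n$, so $(\beta_n,y_n)\leq\varepsilon_n$. Therefore
$$
0<(\beta_n,\beta_n/t_n)\leq(1-\varepsilon_n)(\beta_n,\xi)+\varepsilon_n .
$$
Since $(\beta_n,\delta_J)\leq0$ for each component $J$, each of these products tends to $0$. Fix one component $J$. The bound in Lemma \ref{external} 2) forces $(\beta_n,\delta_J)=0$ for $n$ large. The support of $\beta_n$ contains $J$ for $n$ large, so (\ref{orth}) gives $\beta_n\in\Phi_J$, a contradiction.

2) The connected set $J'$ is contained neither in $J$ nor in $J^\perp$. Hence it is not contained in $J\cup J^\perp$, and $(\delta_J,\delta_{J'})<0$. A root $\beta\in\Phi_J^+$ is the sum of a bounded vector and of $t\delta_J$, where $t\geq0$ exceeds any given bound for all but finitely many $\beta$. The same holds for $\beta'\in\Phi_{J'}^+$, with a number $t'$. Then
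$$
(\beta,\beta')=tt'(\delta_J,\delta_{J'})+O(1+t+t'),
$$
which is at most $-1$ when $t$ and $t'$ are both large. Both roots being positive, they are then in conflict. There are only finitely many pairs $J,J'$.
\end{proof}

\section{The thickened Shi variety of a Coxeter group}\label{thick}

In this section we prove Theorem \ref{barycentre}. We embed $W$ in a convex set, where averages make sense. We then move an average back towards $W$ without increasing its distance to any element of $W$.

\subsection{Definition of the thickened Shi variety}
A \emph{fractional chamber} is a function $f:\Phi\to[0,1]$ such that $f(\alpha)+f(-\alpha)=1$ for all $\alpha$, and $f(\alpha)=0$ for all but finitely many $\alpha\in\Phi^+$. Fractional chambers form a convex set $\mathcal{F}$, with the metric
$$
d(f,g)=\sum_{\alpha\in\Phi^+}|f(\alpha)-g(\alpha)|.
$$
The group $W$ acts on $\mathcal{F}$ by the affine isometries $(wf)(\alpha)=f(w^{-1}\alpha)$. We identify $x\in W$ with the function given by $x(\alpha)=1$ if $x\in D_\alpha$ and $x(\alpha)=0$ otherwise. This embedding is isometric and equivariant. For $z\in W$ the function
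\begin{equation}\label{dist}
d(f,z)=\sum_{\alpha\in\Phi,\ z\notin D_\alpha}f(\alpha)
\end{equation}
is affine in $f$.

For $J$ affine and $\theta\in\Psi_J^+$ we set
\begin{align*}
k_J(f,\theta)&=\sum_{k\geq1}f(\beta(\theta,k))+\sum_{k\leq0}\big(f(\beta(\theta,k))-1\big),\\
\lambda_{J,\theta}(f)&=k_J(f,\theta)-\sum_i c_i(\theta)\,k_J(f,\theta_i).
\end{align*}
These are affine functions on $\mathcal{F}$. By (\ref{membership}) the first one extends the Shi coefficient. The components of the Shi variety of $W_J$ correspond to fixing the values of the $\lambda_{J,\theta}$.

\begin{definition}
Let $L=(N+1)(h+1)$. The \emph{thickened Shi variety} of $W$ is
$$
\mathcal{S}=\{f\in\mathcal{F}\ \mid\ |\lambda_{J,\theta}(wf)|\leq L\ \text{ for all affine } J,\ \theta\in\Psi_J^+,\ w\in W\}.
$$
\end{definition}

The set $\mathcal{S}$ is closed, convex and $W$-invariant. By Theorem \ref{shi} 1) it contains $W$, and hence every convex combination of elements of $W$.

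\subsection{Consistent points}

\begin{definition}
A fractional chamber $f$ is \emph{consistent} if $f(\alpha)f(\beta)=0$ whenever $\alpha\bowtie\beta$.
\end{definition}

The elements of $W$ are consistent. The consistent fractional chambers are in fact the points of the Niblo--Reeves complex, but we will not need this.

\begin{example}
In type $\widetilde A_2$, the three coefficients $k_S(f,\theta_1)$, $k_S(f,\theta_2)$ and $k_S(f,\theta_1+\theta_2)$ identify the consistent points with $\mathbb{R}^3$. The Shi variety is the union of the planes $X_3=X_1+X_2$ and $X_3=X_1+X_2+1$. For $t\in\mathbb{Z}$ the points $(0,0,0)$, $(t,0,t)$ and $(0,t,t)$ belong to $W$. Their coordinatewise median $(0,0,t)$ is consistent, but it is far from $W$ when $|t|$ is large.
\end{example}

The next result says that, in any Coxeter group, the equations of the Shi varieties detect every such escape. It plays the role of the bijection between an affine Weyl group and the integral points of its Shi variety. For groups that are hyperbolic relative to virtually abelian subgroups, a related truncation of cube complexes appears in the work of Hruska and Wise \cite{HW}.

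\begin{theorem}\label{rounding}
There exists $R=R(W,S)$ such that every consistent $f\in\mathcal{S}$ lies within distance $R$ of an element of $W$.
\end{theorem}

\begin{proof}
Balls of $W$ are finite, so some element of $W$ is closest to $f$. After translating $f$ we may assume that this element is $1$. Since $d(f,s)-d(f,1)=1-2f(\alpha_s)$, we get $f(-\alpha_s)\geq1/2$ for all $s\in S$.

Let $\beta\in\Phi^+$ and suppose that $(\beta,\alpha_s)>1$ for some $s$. Then $\beta\neq\alpha_s$, so $s\in D_{\alpha_s}\setminus D_\beta$, and (R1) gives $D_\beta\subset D_{\alpha_s}$. Thus $\beta\bowtie-\alpha_s$ and $f(\beta)=0$. By Lemma \ref{finite} 1), every positive root at which $f$ is nonzero therefore lies in $\Omega$ or in some $\Phi_J$ with $J$ affine.

Let $\mathcal{J}$ be the set of affine $J$ such that $f$ is nonzero somewhere on $\Phi_J^+\setminus\Omega$. By consistency and Lemma \ref{finite} 2), distinct members of $\mathcal{J}$ are disjoint and commute. For $J\in\mathcal{J}$, apply Theorem \ref{shi} 2) with $a_i=\lfloor k_J(f,\theta_i)\rfloor$. As $f\in\mathcal{S}$, this gives $w_J\in W_J$ such that
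\begin{equation}\label{close}
|k_J(f,\theta)-k_J(w_J,\theta)|\leq L+h\qquad\text{for all }\theta\in\Psi_J^+ .
\end{equation}

For $k<l$ we have $\beta(\theta,l)\bowtie-\beta(\theta,k)$ by (\ref{membership}). Hence $f(\beta(\theta,l))>0$ implies $f(\beta(\theta,k))=1$, and the sequence $(f(\beta(\theta,k)))_{k\in\mathbb{Z}}$ has the form $(\dots,1,1,t,0,0,\dots)$. The same is true for $w_J$. One of two such sequences always dominates the other term by term, so
\begin{equation}\label{pencil}
\sum_{k\in\mathbb{Z}}|f(\beta(\theta,k))-w_J(\beta(\theta,k))|=|k_J(f,\theta)-k_J(w_J,\theta)| .
\end{equation}

Let $w=\prod_{J\in\mathcal{J}}w_J$. As a function on $\Phi$, it agrees with $w_J$ on $\Phi_J$ for each $J\in\mathcal{J}$, and it vanishes at all the other positive roots. Among these other positive roots, $f$ can be nonzero only on $\Omega$. By (\ref{close}) and (\ref{pencil}),
$$
d(f,w)\leq|\Omega|+(L+h)\sum_{J\text{ affine}}|\Psi_J^+|=:R.\qedhere
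$$
\end{proof}

\subsection{Removing the conflicts}
An average of elements of $W$ lies in $\mathcal{S}$ but is rarely consistent. A conflict $\alpha\bowtie\beta$ can be reduced by lowering $f(\alpha)$ and $f(\beta)$ by the same amount. Moves of this kind underlie Wright's projection onto a CAT(0) cube complex \cite{Wright}; see also \cite{HHP} for the convexity of the $\ell^1$-metric on such complexes. Performed in an arbitrary order, they need not respect the inequalities defining $\mathcal{S}$. We will see that they do when performed simultaneously, at the rates $f(\alpha)f(\beta)$.

For a nonempty finite set $X\subset W$, let $A_X$ be the finite set of positive roots $\alpha$ such that $D_\alpha$ meets $X$. Let $\mathcal{F}_X\simeq[0,1]^{A_X}$ be the set of fractional chambers vanishing on $\Phi^+\setminus A_X$. It contains $X$, and every fractional chamber lies in some $\mathcal{F}_X$.

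Let $f\in\mathcal{F}_X$, and suppose that $\alpha\bowtie\beta$ and $f(\alpha)f(\beta)>0$. We claim that $\alpha,\beta\in\pm A_X$. One of the two roots, say $\alpha$, is positive, and so it lies in $A_X$. If $\beta$ is positive it lies in $A_X$ too. Otherwise $-\beta\in A_X$, because $D_\alpha\subset D_{-\beta}$.

Let $\chi_\alpha$ be the function on $\Phi$ equal to $1$ at $\alpha$, to $-1$ at $-\alpha$, and to $0$ elsewhere. By the claim, the following sum over unordered pairs is finite:
$$
v_f=-\sum_{\{\alpha,\beta\},\ \alpha\bowtie\beta}f(\alpha)f(\beta)\,(\chi_\alpha+\chi_\beta).
$$
Note that $v_{wf}=wv_f$ for all $w\in W$.

\begin{proposition}\label{step}
Let $f\in\mathcal{F}_X\cap\mathcal{S}$. For all sufficiently small $t>0$, the function $f_t=f+tv_f$ has the following properties.
\begin{itemize}
\item[1)] $f_t\in\mathcal{F}_X$.
\item[2)] For all $z\in W$,
$$
d(f_t,z)=d(f,z)-2t\sum_{\substack{\{\alpha,\beta\},\ \alpha\bowtie\beta\\ z\notin D_\alpha\cup D_\beta}}f(\alpha)f(\beta).
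$$
\item[3)] $f_t\in\mathcal{S}$.
\end{itemize}
\end{proposition}

\begin{proof}
1) The function $v_f$ is odd and supported on $\pm A_X$, and $v_f(\gamma)\geq0$ whenever $f(\gamma)=0$. So for $t$ small all the values of $f_t$ are nonnegative. They are then at most $1$, since $f_t(\gamma)+f_t(-\gamma)=1$.

2) By (\ref{dist}), the linear part of $d(\,\cdot\,,z)$ sends $\chi_\alpha$ to $-1$ if $z\in D_\alpha$ and to $1$ otherwise. If $\alpha\bowtie\beta$, then $z$ lies in at most one of $D_\alpha,D_\beta$. Hence $\chi_\alpha+\chi_\beta$ is sent to $2$ if $z$ lies in neither, and to $0$ otherwise.

3) Fix an affine $J$ and $\theta\in\Psi_J^+$. Let $\dot k_\theta$ and $\dot\lambda$ be the derivatives in $t$ of the affine functions $k_J(f_t,\theta)$ and $\lambda_{J,\theta}(f_t)$. Put $\epsilon(\pm\beta(\theta,k))=\pm1$ for all $k$, and $\epsilon=0$ on the other roots. Then
$$
\dot k_\theta=-\sum_{\alpha\in\Phi}\ \sum_{\beta\bowtie\alpha}f(\alpha)f(\beta)\,\epsilon(\beta).
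$$

Two roots of $\Phi_J$ in conflict have product at most $-1$. They therefore have opposite gradients, and opposite values of $\epsilon$. So the terms with $\alpha\in\Phi_J$ cancel in pairs. By Lemma \ref{external} 1), the remaining nonzero terms have $\alpha$ in the set
$$
B=\{\alpha\in\Phi\mid(\alpha,\delta_J)<0,\ f(\alpha)>0\}.
$$
This set consists of positive roots, so it is finite. It does not depend on $\theta$.

For each $\alpha\in B$ choose $x_\alpha\in D_\alpha$, independently of $\theta$. If $\beta=\pm\beta(\theta,k)$ is in conflict with $\alpha$, then $x_\alpha\notin D_\beta$, and for either sign
$$
\epsilon(\beta)f(\beta)=f(\beta(\theta,k))-x_\alpha(\beta(\theta,k)).
$$
The right-hand side has absolute value at most $1$, and its sum over all $k\in\mathbb{Z}$ is $k_J(f,\theta)-k_J(x_\alpha,\theta)$. For each $k$ at most one sign gives a conflict with $\alpha$. By Lemma \ref{external} 2) one sign does, except for at most $N$ values of $k$. Thus
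$$
\dot k_\theta=-\sum_{\alpha\in B}f(\alpha)\big(k_J(f,\theta)-k_J(x_\alpha,\theta)-e_{\alpha,\theta}\big)\qquad\text{with }|e_{\alpha,\theta}|\leq N .
$$

The weights $f(\alpha)$ in this formula are the same for all $\theta$. Subtracting the formulas for the simple roots $\theta_i$, multiplied by $c_i(\theta)$, we obtain
$$
\dot\lambda=-\sum_{\alpha\in B}f(\alpha)\big(\lambda_{J,\theta}(f)-a_\alpha\big),
$$
where $a_\alpha=\lambda_{J,\theta}(x_\alpha)+e_{\alpha,\theta}-\sum_ic_i(\theta)e_{\alpha,\theta_i}$. Theorem \ref{shi} 1) gives
$$
|a_\alpha|\leq h+N(h+1)=L-1.
$$
Hence $\dot\lambda\leq0$ if $\lambda_{J,\theta}(f)\geq L-1$, and $\dot\lambda\geq0$ if $\lambda_{J,\theta}(f)\leq-(L-1)$. In all cases $|\dot\lambda|\leq h\|v_f\|$, where $\|v_f\|=\sum_{\gamma\in\Phi^+}|v_f(\gamma)|$. It follows that $|\lambda_{J,\theta}(f_t)|\leq L$ as soon as $th\|v_f\|\leq1$.

The same argument applies to $wf$ for every $w\in W$. The bound on $t$ is unchanged, because $v_{wf}=wv_f$ has the same norm as $v_f$. Thus $f_t\in\mathcal{S}$.
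\end{proof}

\begin{proof}[Proof of Theorem \ref{barycentre}]
Let $X=\{x_1,\dots,x_p\}$ and let
$$
\mathcal{C}=\Big\{f\in\mathcal{F}_X\cap\mathcal{S}\ \Big|\ d(f,z)\leq\sum_it_i\,d(x_i,z)\ \text{ for all }z\in W\Big\}.
$$
This set is compact. It contains $\sum_it_ix_i$, by (\ref{dist}) and the convexity of $\mathcal{S}$.

For each of the finitely many pairs $\alpha\bowtie\beta$ in $\pm A_X$, choose an element of $W$ outside $D_\alpha\cup D_\beta$. There is one, since otherwise $D_\beta=D_{-\alpha}$ and $\beta=-\alpha$. Let $Z$ be the set of chosen elements, and let $f\in\mathcal{C}$ minimize $\sum_{z\in Z}d(f,z)$.

By Proposition \ref{step} we have $f_t\in\mathcal{C}$ for small $t>0$. If $f$ were not consistent, $f_t$ would give a strictly smaller sum. Hence $f$ is consistent, and Theorem \ref{rounding} provides $b\in W$ with $d(b,f)\leq R$. The triangle inequality concludes the proof.
\end{proof}

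\section{Contractibility of the Rips complexes}\label{rips}

Fix a real number $C\geq1$ and an integer $n\geq1$. Throughout this section we consider a metric space $Y$, a nonempty complete CAT(0) space $\Sigma$ and a map $\phi:Y\to\Sigma$ subject to three conditions.

\begin{itemize}
\item[(H1)] For all $x,y\in Y$ and $t\in[0,1]$ there exists $m\in Y$ such that
$$
d(m,z)\leq(1-t)\,d(x,z)+t\,d(y,z)+C\qquad\text{for all }z\in Y.
$$
\item[(H2)] For all $x,y\in Y$ one has $C^{-1}d(x,y)-C\leq d(\phi x,\phi y)\leq Cd(x,y)+C$. The open balls of radius $C$ centred on $\phi(Y)$ cover $\Sigma$.
\item[(H3)] The space $\Sigma$ has an open cover by sets of diameter at most $C$ such that every point lies in at most $n$ of them.
\end{itemize}

Our aim is the following criterion.

\begin{theorem}\label{criterion}
There exists $r_0=r_0(C,n)$ such that $\VR_r(Y)$ is contractible for all $r\geq r_0$. If a finite group $G$ acts by isometries on $Y$ and on $\Sigma$, and $\phi$ is equivariant, then $\VR_r(Y)^G$ is also contractible for all $r\geq r_0$.
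\end{theorem}

We use two kinds of averages. By (H1) and induction, any $x_1,\dots,x_p\in Y$ have a \emph{mean}, that is a point $m\in Y$ with
$$
d(m,z)\leq\frac1p\sum_id(x_i,z)+pC\qquad\text{for all }z\in Y.
$$
A finitely supported probability measure $\mu$ on $\Sigma$ has a barycentre $\bary(\mu)$. It depends continuously on the weights, commutes with isometries, and lies in every closed ball containing the support of $\mu$ (see \cite{Sturm}).

\subsection{Centres of finite sets}
Let $\Delta\subset\mathbb{R}^{n+1}$ be the standard simplex, with vertices $e_0,\dots,e_n$ and facets $F_j=\{u\in\Delta\mid u_j=0\}$. Let $\Delta_j$ be the face spanned by $e_0,\dots,e_j$, with $\Delta_{-1}=\emptyset$. We recall a classical covering lemma of Knaster--Kuratowski--Mazurkiewicz type.

\begin{lemma}\label{kkm}
For every continuous map $g:\Delta\to\Sigma$, some member of the cover in \emph{(H3)} meets all of $g(F_0),\dots,g(F_n)$.
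\end{lemma}

\begin{proof}
Otherwise $\Delta$ has a finite open cover $(O_i)$ of multiplicity at most $n$ in which each $O_i$ misses some facet $F_{j(i)}$. Take a subordinate partition of unity $(\psi_i)$. The map $u\mapsto\sum_i\psi_i(u)e_{j(i)}$ sends $\Delta$ into $\partial\Delta$ and each facet into itself. Its restriction to $\partial\Delta$ is thus both null-homotopic and homotopic to the identity, which is absurd.
\end{proof}

The next proposition is our inequality of Jung type. Its proof adapts the diametral sequences of Brodskii and Milman \cite{BM}. Lemma \ref{kkm} takes the place of compactness, so $Y$ need not be proper.

\begin{proposition}\label{centres}
There exist $\varepsilon\in(0,1)$ and $a,r_1>0$, depending only on $C$ and $n$, with the following property. If $r\geq r_1$ and $\sigma$ is a simplex of $\VR_r(Y)$, then there exists $c\in Y$ such that
\begin{itemize}
\item[1)] $d(c,y)\leq(1-\varepsilon)r$ for all $y\in\sigma$,
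\item[2)] $d(c,z)\leq\max_{y\in\sigma}d(y,z)+a$ for all $z\in Y$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $\kappa=n/(n+1)$ and $K=(n+1)C$. Let $U_q$ be the vertex set of the $q$-th barycentric subdivision of $\Delta$. For $q\geq1$ set
$$
p=|U_q|,\qquad\eta=\kappa^q,\qquad\varepsilon=\eta/p,\qquad a=qK+pC,\qquad r_1=3pa/\eta .
$$
We show that these constants work for some $q$. Suppose not. Then for each $q$ there are $Y,\Sigma,\phi$ satisfying (H1)--(H3), a number $r\geq r_1$, and a simplex $\sigma$ of $\VR_r(Y)$ for which no point satisfies both 1) and 2). In the first three steps $q$ is fixed.

\medskip

\textit{Step 1: a map $b:U_q\to Y$.} We will choose $y_0,\dots,y_n\in\sigma$ and set $b(e_j)=y_j$. A point $u\in U_{i+1}\setminus U_i$ is the barycentre of a simplex of the $i$-th subdivision, and we let $b(u)$ be a mean of the images of the vertices of that simplex. In this way $b$ is defined on $U_q\cap\Delta_j$ as soon as $y_0,\dots,y_j$ have been chosen.

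Suppose that $u\in U_q$ lies in a simplex of the $i$-th subdivision, $0\leq i\leq q$. Write $u=\sum_vt_vv$ in terms of the vertices $v$ of this simplex. Each subdivision adds an error of at most $K$, so
\begin{equation}\label{jensen}
d(b(u),z)\leq\sum_vt_v\,d(b(v),z)+qK\qquad\text{for all }z\in Y.
\end{equation}
In particular, taking $i=0$, each $b(u)$ is within $r+qK$ of every point of $\sigma$.

Choose $y_0\in\sigma$ arbitrarily. Given $y_0,\dots,y_{j-1}$, let $c$ be a mean of the points $b(u)$ with $u\in U_q\cap\Delta_{j-1}$. By (\ref{jensen}) the point $c$ satisfies 2). It therefore fails 1), and we choose $y_j\in\sigma$ with $d(c,y_j)>(1-\varepsilon)r$.

The nonnegative numbers $r+qK-d(b(u),y_j)$, for $u\in U_q\cap\Delta_{j-1}$, then have average at most $\varepsilon r+a$. So each of them is at most $p(\varepsilon r+a)\leq2\eta r$. This gives the first of the following inequalities, and (\ref{jensen}) with $i=0$ gives the second:
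\begin{align}
d(b(u),y_j)&\geq(1-2\eta)\,r&&\text{for }u\in U_q\cap\Delta_{j-1},\label{far}\\
d(b(u),y_j)&\leq(1-u_j+\eta)\,r&&\text{for }u\in U_q.\label{near}
\end{align}

\medskip

\textit{Step 2: the mesh of $b$.} Let $M_i$ be the largest distance between the images of two vertices of one simplex of the $i$-th subdivision. Then $M_0\leq r$. Let $\tau\subset\tau'$ be simplices of the $i$-th subdivision, $i<q$, with barycentres $u$ and $u'$. The point $b(u')$ is within $\kappa M_i+K$ of the image of each vertex of $\tau'$. Hence it is within $\kappa M_i+2K$ of $b(u)$. Thus $M_{i+1}\leq\kappa M_i+2K$ and $M_i\leq\kappa^ir+2qK$. Since $3qK\leq\eta r$, inequality (\ref{jensen}) yields
\begin{equation}\label{mesh}
d(b(u),b(v))\leq2\kappa^ir
\end{equation}
whenever $u\in U_q$ lies in a simplex of the $i$-th subdivision, $i\leq q$, and $v$ is a vertex of this simplex.

\medskip

\textit{Step 3: points of all the facets with close images.} Extend $\phi\circ b$ to a continuous map $g:\Delta\to\Sigma$ by taking barycentres in $\Sigma$ over each simplex of the $q$-th subdivision. By (\ref{mesh}) and (H2), the image of such a simplex lies within $2C\eta r+C$ of the image of any of its vertices.

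Lemma \ref{kkm} gives a point in each facet $F_j$ such that the images of these points are pairwise within $C$. Replace the point of $F_j$ by a vertex $u^j\in U_q\cap F_j$ of the smallest simplex containing it. The points $\phi(b(u^j))$ are pairwise within $4C\eta r+3C$. As $\eta r\geq1$, condition (H2) gives
\begin{equation}\label{fibre}
d(b(u^j),b(u^l))\leq8C^2\eta r\qquad\text{for all }j,l.
\end{equation}

\medskip

\textit{Step 4: the contradiction.} Let $q$ tend to infinity along a subsequence for which each $u^j$ converges to some $\nu^j\in F_j$. Then $\eta$ tends to $0$. Let $j\geq0$ be minimal such that all of $\nu^0,\dots,\nu^n$ lie in $\Delta_j$. We have $\nu^j\in\Delta_j\cap F_j=\Delta_{j-1}$, so $j\geq1$.

Fix $i$. For $q$ large, a closed simplex of the $i$-th subdivision containing $u^j$ also contains $\nu^j$. It therefore has a vertex in $\Delta_{j-1}$. By (\ref{far}), (\ref{mesh}) and (\ref{fibre}) we get, for every $l$,
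$$
d(b(u^l),y_j)\geq(1-2\eta-2\kappa^i-8C^2\eta)\,r .
$$
Comparing with (\ref{near}), the $j$-th coordinate of $u^l$ is at most $2\kappa^i+(3+8C^2)\eta$. Letting $q$ and then $i$ tend to infinity, we see that the $j$-th coordinate of $\nu^l$ is zero. So all the $\nu^l$ lie in $\Delta_{j-1}$, contrary to the choice of $j$.
\end{proof}

\subsection{Lowering the scale}
We call a point $c$ as in Proposition \ref{centres} a \emph{centre} of $\sigma$ at scale $r$.

\begin{proof}[Proof of Theorem \ref{criterion}]
It suffices to prove the second assertion, since $G$ may be trivial. Choose $r_2\geq r_1$ with $\varepsilon r_2\geq a+1$, and let $r\geq r_2$.

For each simplex $\sigma$ of $\VR_r(Y)$ choose a nonempty finite set $Z(\sigma)$ of centres at scale $r$, in such a way that $Z(g\sigma)=gZ(\sigma)$ for $g\in G$. This is possible because $G$ is finite. If $\tau\subset\sigma$, $c\in Z(\tau)$ and $c'\in Z(\sigma)$, then
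\begin{equation}\label{two centres}
d(c,c')\leq\max_{y\in\tau}d(y,c')+a\leq(1-\varepsilon)r+a\leq r-1 .
\end{equation}

Write $\hat\sigma$ for the uniform measure on $\sigma$. The product $\VR_r(Y)\times[0,1]$ is triangulated by the simplices with vertices
$$
(\hat\sigma_0,0),\dots,(\hat\sigma_i,0),(\hat\sigma_i,1),\dots,(\hat\sigma_l,1),\qquad\sigma_0\subsetneq\dots\subsetneq\sigma_l,
$$
and their faces. Send $(\hat\sigma,0)$ to $\hat\sigma$, send $(\hat\sigma,1)$ to the uniform measure on $Z(\sigma)$, and extend affinely. By (\ref{two centres}) and Proposition \ref{centres} 1), the set $\sigma_i\cup Z(\sigma_i)\cup\dots\cup Z(\sigma_l)$ has diameter at most $r$. We thus obtain a $G$-equivariant homotopy in $\VR_r(Y)$. It starts at the identity and, by (\ref{two centres}), ends at a map with image in $\VR_{r-1}(Y)$. Repeating this finitely many times, the identity of $\VR_r(Y)$ is $G$-homotopic to a map with image in $\VR_{r_2}(Y)$.

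Define $\Theta:\VR_{r_2}(Y)\to\Sigma$ by $\Theta(\mu)=\bary(\phi_*\mu)$. Let $(\psi_y)_{y\in Y}$ be a locally finite partition of unity on $\Sigma$ subordinate to the open balls of radius $C$ around the points $\phi y$. After averaging over $G$ we have $\psi_{gy}(gx)=\psi_y(x)$. For $x\in\Sigma$ let $\pi(x)$ be the measure on $Y$ with weights $\psi_y(x)$.

Set $r_0=C^2(r_2+3)$ and assume that $r\geq r_0$. By (H2) the support of $\pi(x)$ has diameter at most $3C^2$. So $\pi:\Sigma\to\VR_r(Y)$ is a continuous equivariant map. For $\mu\in\VR_{r_2}(Y)$ and $y$ in the support of $\mu$, we have $d(\Theta(\mu),\phi y)\leq Cr_2+C$. By (H2) again, $y$ is within $r_0$ of every point in the support of $\pi\Theta(\mu)$. The straight-line homotopy from the inclusion $\VR_{r_2}(Y)\hookrightarrow\VR_r(Y)$ to $\pi\Theta$ therefore stays in $\VR_r(Y)$.

Altogether, the identity of $\VR_r(Y)^G$ is homotopic to a map that factors through $\Sigma^G$. The set $\Sigma^G$ is nonempty and convex \cite[II.2.8]{BH}, hence contractible. Finally, $\VR_r(Y)^G$ is nonempty because it contains $\pi(\Sigma^G)$.
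\end{proof}

\subsection{Buildings and virtually abelian groups}\label{applications}

\begin{proof}[Proof of Theorem \ref{main}]
We check (H1)--(H3) for $Y=\mathcal{B}$, with constants depending only on $(W,S)$. We refer to \cite{AB} for apartments and retractions.

Let $x,y\in\mathcal{B}$ and $t\in[0,1]$. Choose an apartment $\mathcal{A}$ containing $x$ and $y$. It is isometric to $W$, so Theorem \ref{barycentre} gives $m\in\mathcal{A}$ satisfying the inequality of (H1), with constant $R$, for all $z\in\mathcal{A}$. Let $\rho:\mathcal{B}\to\mathcal{A}$ be the retraction centred at $m$. It fixes $\mathcal{A}$, does not increase distances, and preserves distances from $m$. Hence for all $z\in\mathcal{B}$,
\begin{align*}
d(m,z)=d(m,\rho z)&\leq(1-t)\,d(x,\rho z)+t\,d(y,\rho z)+R\\
&\leq(1-t)\,d(x,z)+t\,d(y,z)+R .
\end{align*}
This proves (H1).

Let $\Sigma$ be the Davis realization of $\mathcal{B}$, and let $\phi$ send a chamber to its central vertex. By the theorems of Moussong and Davis (see \cite{Davis} and \cite[Chapter 12]{AB}), $\Sigma$ is a complete CAT(0) space. It is a piecewise Euclidean simplicial complex of dimension at most $|S|$, whose finitely many shapes of simplices depend only on $(W,S)$. Each apartment is realized as an isometrically embedded copy of the Davis complex of $W$, and type-preserving automorphisms act by isometries commuting with $\phi$.

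Any two chambers lie in an apartment, and $W$ acts properly and cocompactly on its Davis complex. This gives (H2). The open stars of the vertices give (H3) with $n=|S|+1$. Theorem \ref{criterion} now applies.
\end{proof}

\begin{corollary}\label{abelian}
Let $\Gamma$ be a virtually abelian group, with the word metric of any finite generating set. Then $\VR_r(\Gamma)$ is contractible for all large $r$.
\end{corollary}

\begin{proof}
Let $T\simeq\mathbb{Z}^k$ have finite index in $\Gamma$. There is a norm on $\mathbb{R}^k$ such that $d(1,x)-\|x\|$ is bounded for $x\in T$. This is a form of Burago's theorem \cite{Burago}, and we recall the argument for graphs.

The quotient of the Cayley graph by $T$ is a finite graph, say with $p$ vertices. A closed path $\gamma$ in it has a length $|\gamma|$ and determines a translation $x(\gamma)\in T$. Let $\gamma_1,\dots,\gamma_l$ be the closed paths of length between $1$ and $p$. Take as unit ball the convex hull of the vectors $x(\gamma_i)/|\gamma_i|$, which is symmetric. Every closed path can be decomposed by successively cutting out paths $\gamma_i$. Hence this ball spans $\mathbb{R}^k$, and $\|x\|\leq d(1,x)$.

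Conversely, write $x=\sum_it_i\,x(\gamma_i)$ with $t_i\geq0$ and $\sum_it_i|\gamma_i|=\|x\|$. For each $i$, go from the base vertex to $\gamma_i$, run around it $\lfloor t_i\rfloor$ times, and return by the same route. The resulting path has length at most $\|x\|+O(1)$, and its translation differs from $x$ by a bounded amount. So $d(1,x)\leq\|x\|+O(1)$.

Let $\Sigma$ be Euclidean $\mathbb{R}^k$, and let $\phi$ send each element of $\Gamma$ to a nearest element of $T$. Then (H2) and (H3) hold. For (H1), take for $m$ a point of $T$ nearest to $(1-t)\phi x+t\phi y$ and use the convexity of the norm. We conclude by Theorem \ref{criterion}.
\end{proof}

\end{document}
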